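\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Rz}{\mathbb{R}}
\newcommand{\Rzd}{\Rz^{3\times 3}_{\rm dev}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Y}{{\cal Y}}
\newcommand{\W}{{\cal W}}
\newcommand{\E}{{\cal E}}
\newcommand{\D}{{\cal D}}
\newcommand{\J}{{\cal J}}
\newcommand{\Diss}{\text{\rm Diss}}
\newcommand{\uD}{u^{\rm Dir}}
\newcommand{\GammaD}{\Gamma_{\rm Dir}}
\newcommand{\epsi}{\varepsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\wto}{\rightharpoonup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{\Large A two-point criterion for the quasi-static evolution\\
of shape-memory materials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Auricchio, Mielke, and Stefanelli on existence, uniqueness, and convergence of regularized space-time approximations for the isothermal Souza--Auricchio model. The energy balance is replaced by an equivalent inequality between the states at two times. This inequality holds for discrete and continuous evolutions alike, provides their compactness, and passes to the limit term by term. All limits in the time step, the mesh size, and the regularization parameter are thus obtained together, strongly and uniformly in time.
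\end{abstract}

\section{Introduction}

A shape-memory alloy at high enough temperature can be strained by several percent and still return to its shape when unloaded. A macroscopic description of this {\it super-elastic} behavior is due to {\sc Souza et al.} \cite{Souza} and was developed by {\sc Auricchio \& Petrini} \cite{AP}. Its variables are the displacement $u$ of a body $\Omega\subset\Rz^3$ and a deviatoric transformation strain $z$. With a gradient term included, the stored energy density is
$$\frac12\C(\epsi(u)-z):(\epsi(u)-z)+c_1|z|+c_2|z|^2+I(z)+\frac\nu2|\nabla z|^2,$$
where $I$ enforces the constraint $|z|\le c_3$. Changes of $z$ dissipate energy in a rate-independent way. The evolution is understood in the energetic sense of {\sc Mielke et al.} \cite{MT,MTL}: each state is stable, and stored energy, dissipation, and external work are in balance.

For computations, one smooths the energy by means of a parameter $\rho$, and discretizes with a time step $\tau$ and a mesh size $h$. The value zero of a parameter indicates that the corresponding approximation is not made. For fixed $\nu>0$, {\sc Auricchio, Mielke, \& Stefanelli} \cite[Thms.~6.1 and~7.8]{AMS} obtained the following.
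\begin{description}
\item[\quad(existence)] Every stable initial state is the starting point of an absolutely continuous energetic solution.
\item[\quad(uniqueness)] This solution is unique if $\rho>0$.
\item[\quad(convergence)] If any of $\rho,\tau,h$ tend to zero while the others stay fixed, solutions converge strongly at each time to a solution of the limit problem. A subsequence is needed only if $\rho=\tau=0$ in the limit.
\end{description}
Our purpose is to prove these statements (Theorem \ref{main}) by a simpler argument.

The proof in \cite{AMS} distinguishes six types of limit. The most economical alternative we know is the abstract theory of {\sc Mielke, Roub\'\i\v cek, \& Stefanelli} \cite{MRS}; see also the monograph \cite{MR} and, for a related model, {\sc Mielke, Paoli, \& Petrov} \cite{MPP}. Both routes pass to the limit in the energy balance. They bound energy and dissipation by Gronwall's lemma, apply a generalized Helly theorem, prove that stability is preserved, take limits in the total dissipation and in the work integral, and then recover the opposite energy inequality. Strong convergence and regularity in time are established afterwards. For $\rho>0$ one also has the error estimates of {\sc Mielke et al.} \cite{MPPS}, which depend on the smoothness of the energy.

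Here we take no limit in the energy balance. Let $y(t)$ denote the state at time $t$, let $\lambda(s,t)$ be the variation of the load on $[s,t]$, and let $\delta(s,t)$ be the margin by which $y(s)$ beats the competitor $y(t)$ in the stability condition at time $s$. We show that a curve of stable states is an energetic solution if and only if
\begin{equation}\label{squeeze}
\tfrac12\|y(t)-y(s)\|^2\le\delta(s,t)\le2\lambda(s,t)^2\qquad\text{for all }s\le t.
\end{equation}
Time-discrete solutions satisfy the same inequalities at their positive nodes. The outer terms in \eqref{squeeze} give equicontinuity. The middle term involves only two states, so that its limit is a question about a single minimum problem. Helly's theorem, the a priori bound on the dissipation, its lower semicontinuity, and the convergence of the work are no longer needed, and discrete and continuous approximations are handled by one argument. Gronwall's lemma is used only for uniqueness.

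We are not aware of an earlier statement of the criterion \eqref{squeeze}, but its ingredients are known. That uniform convexity gives regularity in time goes back to {\sc Mielke \& Theil} \cite{MT}; see also \cite{Mielke} and \cite[Thm.~3.2]{AMS}. Summing the stability condition over a partition is the usual way to the lower energy estimate \cite{FM,MTL}. The link between energetic solutions and approximate incremental minimizers is studied by {\sc Mielke \& Rindler} \cite{MRi}. The idea of characterizing solutions by a two-time estimate with a superlinear remainder, which then survives the limit of a discrete scheme, is borrowed from {\sc Davie}'s treatment of rough differential equations \cite{Davie}. Finally, Section \ref{incr} contains standard arguments on Mosco convergence \cite{Attouch}, and the uniqueness proof is a variant of those in \cite{BKS,MRo,MT}. All of these steps are proved below.

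Section \ref{math} fixes the setting. We then consider one incremental step in Section \ref{incr}, the criterion and uniqueness in Section \ref{evo}, and existence and convergence in Section \ref{limits}.

\section{Mathematical formulation}\label{math}

\paragraph{State space.} Let $\Omega\subset\Rz^3$ be a bounded Lipschitz domain, and let Korn's inequality hold for displacements vanishing on $\GammaD\subset\partial\Omega$. We write $\epsi(v)$ for the symmetric gradient and $\Rzd$ for the symmetric trace-free tensors. The elasticity tensor $\C$ is symmetric and positive definite, and $c_1,c_2,c_3,\nu>0$ are fixed. After subtracting the boundary datum $\uD$ from $u$, the states belong to
$$\Y:=\{y=(v,z)\in H^1(\Omega;\Rz^3)\times H^1(\Omega;\Rzd)\ :\ v=0\text{ on }\GammaD\}.$$
By Korn's inequality, an equivalent Hilbert norm on $\Y$ is given by
$$\|y\|^2:=\int_\Omega\Big(\C(\epsi(v)-z):(\epsi(v)-z)+c_2|z|^2+\nu|\nabla z|^2\Big)dx.$$

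\paragraph{Stored energy.} Let $F_0(a):=c_1|a|+c_2|a|^2+I(a)$ on $\Rzd$, where $I$ is the indicator function of $\{|a|\le c_3\}$. For $\rho>0$ we take $F_\rho\in C^2(\Rzd)$ with bounded and Lipschitz continuous Hessian, such that
$$F_\rho\ge F_\rho(0)=0,\qquad\nabla^2F_\rho\ge c_2,\qquad F_\rho\uparrow F_0\ \text{ pointwise as }\rho\downarrow0.$$
This covers the regularization used in \cite[(2.3) and Sec.~7]{AMS}. For $\rho\ge0$ the stored energy is
$$\W_\rho(y):=\frac12\|y\|^2+\int_\Omega\Big(F_\rho(z)-\frac{c_2}2|z|^2\Big)dx.$$
The integrand is convex, nonnegative, and lower semicontinuous. Hence $\W_\rho-\frac12\|\cdot\|^2$ is convex and $\W_\rho$ is weakly lower semicontinuous. Moreover, $\W_\rho$ is strongly continuous on the set where it is finite, which is $\Y$ for $\rho>0$ and $\{|z|\le c_3\text{ a.e.}\}$ for $\rho=0$. For $\rho>0$, H\"older's inequality and the embedding $H^1(\Omega)\subset L^3(\Omega)$ show that $\W_\rho\in C^2(\Y)$, with $\W_\rho''$ bounded and Lipschitz continuous.

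\paragraph{Dissipation potential.} Let $D:\Rzd\to[0,\infty)$ be positively $1$-homogeneous and subadditive, so that it is convex and Lipschitz continuous. It need not be even. The functional $\D(y):=\int_\Omega D(z)\,dx$ satisfies the triangle inequality and $\D(y)\le c_\D\|y\|$ for some constant $c_\D$. By Rellich's theorem,
\begin{equation}\label{weakD}
y^k\wto y\text{ in }\Y\quad\Longrightarrow\quad\D(y^k)\to\D(y).
\end{equation}
For a curve $y$, we let $\Diss(y,[0,t])$ be the supremum of $\sum_j\D(y(s_j)-y(s_{j-1}))$ over the finite partitions of $[0,t]$.

\paragraph{Load.} We are given $L\in W^{1,1}(0,T;\Y')$ and set
$$\lambda(s,t):=\int_s^t\|\dot L(r)\|_{\Y'}\,dr.$$
In terms of the applied forces $\ell$ and of $\uD$, one has
$$\lan L(t),y\ran=\lan\ell(t),v\ran-\int_\Omega\C(\epsi(v)-z):\epsi(\uD(t))\,dx.$$
The total energy of $(v+\uD(t),z)$ differs from $\W_\rho(y)-\lan L(t),y\ran$ by a function of time alone, which we omit.

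\paragraph{State space approximation.} Let $\Y_h\subset\Y$, $h>0$, be closed subspaces and put $\Y_0:=\Y$. We assume that for every $y=(v,z)\in\Y$ there are $\hat y_h=(\hat v_h,\hat z_h)\in\Y_h$ such that
\begin{equation}\label{approx}
\hat y_h\to y\ \text{ as }h\to0,\qquad\text{and}\qquad|\hat z_h|\le c_3\text{ a.e.\ if }|z|\le c_3\text{ a.e.}
\end{equation}
We also put $\hat y_0:=y$. In \cite{AMS} these approximants are $(q_hv,r_h^\nu z)$, where $q_h$ has to preserve the Dirichlet condition. Let $\W_{\rho,h}$ equal $\W_\rho$ on $\Y_h$ and $+\infty$ elsewhere, and define
$$\E_{\rho,h}(t,y):=\W_{\rho,h}(y)-\lan L(t),y\ran.$$
When $(\rho,h)$ is fixed we simply write $\W$ and $\E$.

\paragraph{Solutions.} A state $y$ is {\it stable at time $t$} if
\begin{equation}\label{S}
\E(t,y)\le\E(t,w)+\D(w-y)\qquad\forall w\in\Y.
\end{equation}
Taking $w=0$ shows that stable states have finite energy. An {\it energetic solution} is a curve $y:[0,T]\to\Y$ such that $\lan\dot L,y\ran$ is integrable and, for every $t$, the state $y(t)$ is stable at time $t$ and
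\begin{equation}\label{E}
\E(t,y(t))+\Diss(y,[0,t])=\E(0,y(0))-\int_0^t\lan\dot L(r),y(r)\ran\,dr.
\end{equation}
Given a partition $0=t_0<\dots<t_N=T$ and any $y(0)\in\Y$, the {\it incremental solution} is the curve which is constant on each $[t_{i-1},t_i)$ and for which
\begin{equation}\label{IP}
y(t_i)\ \text{ minimizes }\ \E(t_i,\cdot)+\D(\cdot-y(t_{i-1})),\qquad i=1,\dots,N.
\end{equation}
By a {\it $(\rho,\tau,h)$-solution} we mean an energetic solution for $\E_{\rho,h}$ if $\tau=0$, and an incremental solution on a given partition of diameter $\tau$ if $\tau>0$.

Two details of \cite[(6.1)--(6.4)]{AMS} require a comment. First, the power of the boundary displacement is missing from the balance printed there. Our \eqref{E} agrees with that balance when $\uD$ is constant in time. Otherwise the additional term is necessary, since without it an unloaded stress-free body could not be strained by moving its boundary. Second, the argument of $\D$ in \eqref{S} is oriented as in \cite[(1.6)]{AMS}, which matters only if $D$ is not even.

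\section{The incremental problem}\label{incr}

Fix $\rho,h\ge0$. For $t\in[0,T]$ and $x\in\Y$, the functional $\J:=\E(t,\cdot)+\D(\cdot-x)$ is proper, coercive, weakly lower semicontinuous, and strictly convex. We denote its unique minimizer by $R(t,x)$. Thus \eqref{IP} reads $y(t_i)=R(t_i,y(t_{i-1}))$, and $y$ is stable at time $t$ exactly when $y=R(t,y)$.

\begin{lemma}[One step]\label{step}
The state $y=R(t,x)$ satisfies
\begin{equation}\label{growth}
\J(y)+\tfrac12\|w-y\|^2\le\J(w)\qquad\forall w\in\Y.
\end{equation}
It is stable at time $t$, and $\|y\|\le M:=2c_\D+2\max_{[0,T]}\|L\|_{\Y'}$.
\end{lemma}

\begin{proof}
As $\J-\frac12\|\cdot\|^2$ is convex, for $0<\theta<1$ we have
$$\J(y)\le\J(y+\theta(w-y))\le(1-\theta)\J(y)+\theta\J(w)-\tfrac12\theta(1-\theta)\|w-y\|^2.$$
Subtract $\J(y)$, divide by $\theta$, and let $\theta\to0$ to get \eqref{growth}. By the triangle inequality, \eqref{growth} implies
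\begin{equation}\label{strongS}
\E(t,y)+\tfrac12\|w-y\|^2\le\E(t,w)+\D(w-y)\qquad\forall w\in\Y.
\end{equation}
So $y$ is stable, and $w=0$ gives $\frac12\|y\|^2\le\lan L(t),y\ran+\D(-y)\le\frac12M\|y\|$.
\end{proof}

In particular, \eqref{strongS} and the bound $\|y\|\le M$ hold for every stable state.

\paragraph{Dependence on the parameters.} Let each of the nonnegative sequences $\rho_k$ and $h_k$ be constant or tend to zero, and call the limits $\rho$ and $h$. We write $\W^k,\E^k,R^k$ for the objects associated with $(\rho_k,h_k)$, and $\W,\E,R$ for those associated with $(\rho,h)$.

\begin{lemma}[Mosco convergence]\label{mosco}
If $y^k\wto y$, then $\W(y)\le\liminf\W^k(y^k)$. If $\W(y)<\infty$, there are $w^k\to y$ with $\limsup\W^k(w^k)\le\W(y)$.
\end{lemma}

\begin{proof}
For the first claim we may assume $y^k\in\Y_{h_k}$, whence $y\in\Y_h$. If $\rho_k$ is constant, the claim is weak lower semicontinuity. If $\rho_k\to0$, then for each $\eta>0$
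$$\liminf\W^k(y^k)\ge\liminf\W_\eta(y^k)\ge\W_\eta(y),$$
and we let $\eta\downarrow0$ by monotone convergence.

For the second claim take $w^k=y$ if $h_k$ is constant, and $w^k=\hat y_{h_k}$ from \eqref{approx} otherwise. Then $\W_\rho(w^k)<\infty$ and $\rho_k\ge\rho$, so that $\W^k(w^k)\le\W_\rho(w^k)\to\W_\rho(y)$.
\end{proof}

\begin{lemma}[Convergence of one step]\label{conv}
Let $t^k\to t$ and $x^k\wto x$. Then $y^k:=R^k(t^k,x^k)$ converges strongly to $y:=R(t,x)$, and $\W^k(y^k)\to\W(y)$.
\end{lemma}

\begin{proof}
By \eqref{weakD} and the continuity of $L$, Lemma \ref{mosco} also holds for $\J^k:=\E^k(t^k,\cdot)+\D(\cdot-x^k)$ and $\J$. Let $w^k\to y$ be the sequence it provides. Since $\|y^k\|\le M$, every subsequence has a further one with $y^k\wto\bar y$ for some $\bar y$. Along it, \eqref{growth} gives
\begin{align*}
\J(y)\le\J(\bar y)\le\liminf\J^k(y^k)&\le\limsup\big(\J^k(y^k)+\tfrac12\|w^k-y^k\|^2\big)\\
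&\le\limsup\J^k(w^k)\le\J(y).
\end{align*}
Hence $\|w^k-y^k\|\to0$ and $\J^k(y^k)\to\J(y)$. The load and dissipation terms converge, and therefore so do the stored energies.
\end{proof}

The choice $x^k=y^k$ yields the following consequence.
\begin{equation}\label{closed}
\begin{gathered}
\text{If $y^k$ is stable for $\E^k$ at time $t^k\to t$ and $y^k\wto y$, then}\\
\text{$y$ is stable for $\E$ at time $t$, \ $y^k\to y$, \ and \ $\W^k(y^k)\to\W(y)$.}
\end{gathered}
\end{equation}

\section{The evolution problem}\label{evo}

Fix $\rho,h\ge0$. For a curve $y$ and times $s\le t$ at which its energy is finite, let
$$\delta(s,t):=\E(s,y(t))+\D(y(t)-y(s))-\E(s,y(s)).$$
If $y(s)$ is stable at time $s$, then \eqref{strongS} gives
\begin{equation}\label{lower}
\tfrac12\|y(t)-y(s)\|^2\le\delta(s,t).
\end{equation}
If $\lan\dot L,y\ran$ is integrable, the relation $\E(t,y(t))=\E(s,y(t))-\int_s^t\lan\dot L(r),y(t)\ran\,dr$ gives
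\begin{multline}\label{identity}
\E(t,y(t))+\D(y(t)-y(s))-\E(s,y(s))+\int_s^t\lan\dot L(r),y(r)\ran\,dr\\
=\delta(s,t)-\int_s^t\lan\dot L(r),y(t)-y(r)\ran\,dr.
\end{multline}
We call a time {\it admissible} for an incremental solution if it is one of $t_1,\dots,t_N$. For an energetic solution all times are admissible. In both cases the solution is stable at admissible times.

\begin{theorem}[Two-point criterion]\label{crit}
{\rm(a)} An energetic or incremental solution satisfies, for all admissible $s\le t$,
\begin{equation}\label{two}
\delta(s,t)\le2\lambda(s,t)^2\qquad\text{and}\qquad\|y(t)-y(s)\|\le2\lambda(s,t).
\end{equation}
{\rm(b)} Conversely, let $y:[0,T]\to\Y$ be stable at every time, with $\delta(s,t)\le2\lambda(s,t)^2$ for all $s\le t$. Then $y$ is an energetic solution.
\end{theorem}

\begin{proof}
(a) The left-hand side of \eqref{identity} is nonpositive for admissible $s\le t$. For an energetic solution, this follows by subtracting \eqref{E} at time $s$ from \eqref{E} at time $t$. For an incremental solution and $(s,t)=(t_{i-1},t_i)$, that left-hand side equals
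$$\E(t_i,y(t_i))+\D(y(t_i)-y(t_{i-1}))-\E(t_i,y(t_{i-1})),$$
which is nonpositive by \eqref{IP}. Summation and the triangle inequality extend this to all admissible pairs.

Now fix admissible $s\le t$ and let $m:=\sup_{r\in[s,t]}\|y(t)-y(r)\|$. Each value of $y$ on $[s,t]$ is attained at an admissible time in $[s,t]$, so $m\le2M$. For admissible $r\in[s,t]$, relations \eqref{lower} and \eqref{identity} give
$$\tfrac12\|y(t)-y(r)\|^2\le\delta(r,t)\le m\,\lambda(s,t).$$
Taking the supremum over $r$ we find $m\le2\lambda(s,t)$. The case $r=s$ then completes the proof of \eqref{two}.

(b) By \eqref{lower} we have $\|y(t)-y(s)\|\le2\lambda(s,t)$. Thus $y$ is continuous, and each of the two terms on the right of \eqref{identity} is at most $2\lambda(s,t)^2$ in modulus. Summing \eqref{identity} over a partition $0=s_0<\dots<s_n=t$, we obtain
\begin{multline*}
\Big|\E(t,y(t))+\sum_j\D(y(s_j)-y(s_{j-1}))-\E(0,y(0))+\int_0^t\lan\dot L,y\ran\,dr\Big|\\
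\le4\lambda(0,t)\max_j\lambda(s_{j-1},s_j).
\end{multline*}
Refinement does not decrease the sum on the left. We can therefore choose partitions whose diameters vanish and whose sums tend to $\Diss(y,[0,t])$. This proves \eqref{E}.
\end{proof}

Since $\Y$ is a Hilbert space, \eqref{two} shows that every energetic solution lies in $W^{1,1}(0,T;\Y)$, with $\|\dot y\|\le2\|\dot L\|_{\Y'}$ almost everywhere.

\begin{lemma}[Uniqueness for $\boldsymbol{\rho>0}$]\label{uniq}
If $\rho>0$, two energetic solutions $y_1,y_2$ with $y_1(0)=y_2(0)$ coincide.
\end{lemma}

\begin{proof}
We work in $\Y_h$, where $\W$ is $C^2$ and $\W''$ has a Lipschitz constant $K$. Let $s<t$ and $d:=y_1(t)-y_1(s)$. Test the stability of $y_2(s)$ with $y_2(s)+d$, and subtract the result from the first inequality in \eqref{two} for $y_1$. The load and the dissipation cancel, leaving
$$\W(y_1(s)+d)-\W(y_1(s))-\W(y_2(s)+d)+\W(y_2(s))\le2\lambda(s,t)^2.$$
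Divide by $t-s$ and let $t\downarrow s$. Exchanging also the roles of $y_1$ and $y_2$, we get almost everywhere
\begin{equation}\label{mono}
\lan\W'(y_1)-\W'(y_2),\dot y_1\ran\le0\le\lan\W'(y_1)-\W'(y_2),\dot y_2\ran.
\end{equation}
The function $\beta:=\W(y_1)-\W(y_2)-\lan\W'(y_2),y_1-y_2\ran$ is absolutely continuous, and $\beta\ge\frac12\|y_1-y_2\|^2$. By \eqref{mono} and Taylor's formula,
\begin{align*}
\dot\beta&=\lan\W'(y_1)-\W'(y_2),\dot y_1\ran-\lan\W''(y_2)(y_1-y_2),\dot y_2\ran\\
&\le\lan\W'(y_1)-\W'(y_2)-\W''(y_2)(y_1-y_2),\dot y_2\ran\le K\|\dot y_2\|\,\beta.
\end{align*}
As $\beta(0)=0$ and $\|\dot y_2\|$ is integrable, Gronwall's lemma gives $\beta\equiv0$.
\end{proof}

\section{The limits $\boldsymbol{\rho,\tau,h\to0}$}\label{limits}

We can now prove the main result. In its statement, a constant sequence $\tau_k=\tau>0$ stands for a fixed partition.

\begin{theorem}[Existence, uniqueness, and convergence]\label{main}
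Let $\nu>0$.

{\rm(i)} Let $\rho,h\ge0$ and let $y^0$ be stable for $\E_{\rho,h}$ at time $0$. Then there is an energetic solution with $y(0)=y^0$. It belongs to $W^{1,1}(0,T;\Y)$, and it is unique if $\rho>0$.

{\rm(ii)} Let each of the nonnegative sequences $\rho_k,\tau_k,h_k$ be constant or tend to zero, with limits $\rho,\tau,h$. Let $y^k$ be $(\rho_k,\tau_k,h_k)$-solutions with $y^k(0)\to y^0$ in $\Y$. If $\tau=0$, assume that $y^0$ is stable for $\E_{\rho,h}$ at time $0$. Then there is a $(\rho,\tau,h)$-solution $y$ with $y(0)=y^0$ such that
$$\sup_{t\in[0,T]}\|y^k(t)-y(t)\|\to0.$$
The convergence holds for the whole sequence if $(\rho,\tau)\ne(0,0)$, and for a subsequence otherwise.
\end{theorem}

\begin{proof}
We begin with (ii). If $\tau>0$, it suffices to apply Lemma \ref{conv} successively at the nodes $t_1,\dots,t_N$. Let then $\tau=0$.

{\it The initial step.} If $\tau_k=0$, put $\theta^k(t):=t$. Otherwise let $\theta^k(t)$ be the last node not exceeding $t$, or the first positive node if this is larger. The map $\theta^k$ is nondecreasing, takes admissible values, and satisfies $|\theta^k(t)-t|\le\tau_k$. Let $\bar y^k:=y^k\circ\theta^k$. In both cases, Lemma \ref{conv} gives
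$$\bar y^k(0)=R^k(\theta^k(0),y^k(0))\to R(0,y^0)=y^0.$$
Hence $\sup_t\|\bar y^k(t)-y^k(t)\|=\|\bar y^k(0)-y^k(0)\|\to0$, and we may work with $\bar y^k$.

{\it Compactness.} Each $\bar y^k(t)$ is stable for $\E^k$ at time $\theta^k(t)$, so its norm is at most $M$. By a diagonal argument, a subsequence converges weakly at all rational times, and the convergence is strong by \eqref{closed}. Let $\omega$ be the modulus of continuity of $\lambda(0,\cdot)$. From \eqref{two} we have
$$\|\bar y^k(t)-\bar y^k(s)\|\le2\omega(|t-s|+2\tau_k).$$
Comparison with a finite $\eta$-dense set of rational times yields
$$\limsup_{k,l\to\infty}\ \sup_t\|\bar y^k(t)-\bar y^l(t)\|\le4\omega(2\eta)\qquad\forall\eta>0.$$
So the subsequence converges uniformly to a curve $y$ with $y(0)=y^0$.

{\it Identification of the limit.} By \eqref{closed}, for every $t$ the state $y(t)$ is stable at time $t$ and $\W^k(\bar y^k(t))\to\W(y(t))$. For $s\le t$, the first inequality in \eqref{two} reads
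$$\E^k(\theta^k(s),\bar y^k(t))+\D(\bar y^k(t)-\bar y^k(s))-\E^k(\theta^k(s),\bar y^k(s))\le2\lambda(\theta^k(s),\theta^k(t))^2.$$
Every term converges, and we obtain $\delta(s,t)\le2\lambda(s,t)^2$ for $y$. By Theorem \ref{crit}(b), $y$ is an energetic solution. The argument applies to any subsequence, so for $\rho>0$ the whole sequence converges by Lemma \ref{uniq}.

For (i), apply (ii) to the incremental solutions starting from $y^0$, with $\rho,h$ fixed and $0<\tau_k\to0$. Regularity and uniqueness were proved in Section \ref{evo}.
\end{proof}

\paragraph{Initial data.} The case $y^k(0)=y^0$ of Theorem \ref{main}(ii) is \cite[Thm.~7.8]{AMS}, with pointwise convergence improved to uniform convergence. When $\tau_k>0$, the datum $y^k(0)$ need not be stable for $\E^k$, nor even have finite energy. When $\tau_k=0$, its stability is part of the definition of a solution. Suitable data always exist: if $y^0$ is stable for the limit problem, then $R^k(0,y^0)$ is stable for $\E^k$ and tends to $y^0$, by Lemmas \ref{step} and \ref{conv}.

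\end{document}
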